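\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\ind}{\mathbf 1}
\newcommand{\mC}{m_{\mathrm C}}
\newcommand{\mQ}{m_{\mathrm Q}}
\newcommand{\mE}{m_{\mathrm E}}
\newcommand{\mQE}{m_{\mathrm{QE}}}
\newcommand{\bmC}{\overline m_{\mathrm C}}
\newcommand{\bmQ}{\overline m_{\mathrm Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Unif}{Unif}
\allowdisplaybreaks[2]
\title{Exact Redundancy of Quantum and Entanglement-Assisted Random Access Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the redundancy of quantum random access codes over Nayak's bound.
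To store $n$ bits so that any requested bit is recovered with a fixed probability
$p\in(1/2,1)$, the optimal message length is
$(1-h(p))n+\frac12\log n+O(1)$, whether the message consists of bits, of qubits,
or of bits assisted by entanglement. This holds for average success, and for
worst-case success when randomness is shared. Quantum resources therefore save
only a bounded number of bits, where previous bounds allowed a logarithmic saving.
We prove a version for every alphabet size that is uniform over $p$ bounded away
from one. The converse is nonasymptotic and covers variable-length messages. It
extends a change-of-measure argument from lossy source coding to incompatible
measurements. For worst-case success without shared randomness, we narrow the
range of the coefficient of $\log n$ from $[0,7]$ to $[1/2,3/2]$.
\end{abstract}

\section{Introduction}
A random access code turns a string of $n$ symbols into a short message from which
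any one requested symbol can be recovered with probability $p$. In communication
complexity, this is the one-way Index problem. An entropy bound fixes the leading
term of the message length, and that term is the same for classical and quantum
messages. We study the next term, which decides whether qubits or entanglement can
save a number of bits that grows with $n$.

For binary strings, Ambainis, Nayak, Ta-Shma, and Vazirani constructed classical
codes of length $(1-h(p))n+7\log n$, where $h$ is the binary entropy~\cite{antv}.
Nayak proved that $(1-h(p))n$ qubits are necessary~\cite{nayak}, and information
causality gives the same bound for bits assisted by entanglement~\cite{ic}.
Sharper results are known for very short messages~\cite{almo,pz,ms,fmt} and for
messages of $n-1$ or $n-2$ qubits~\cite{tanjafar}; see also~\cite{geometry}. To our
knowledge, no earlier quantum lower bound exceeds Nayak's by an unbounded amount
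at fixed $p$. The size of the gap between classical and quantum codes is listed as
an open question in~\cite{kondo}. We show that, for average success and $p$ bounded
away from one, this gap is a bounded number of bits.

For classical codes, the average-success problem is lossy compression under Hamming
distortion, whose redundancy is $\frac12\log n$ to leading
order~\cite{zyw,sw,fan}. Our converse starts from the proof of Fan~\cite{fan}. That
proof cuts a posterior into superlevel sets, as in the definition of functional
information~\cite{gf,fsw}. On each set it centers the score at its mean, bounds the
mass of the set by a truncated linear function of the score, and changes measure.
Anti-concentration under the new measure supplies the factor $n^{-1/2}$. A quantum
receiver produces no reproduction block to condition on, because its $n$
measurements need not be compatible. We instead cut the receiver's state into
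spectral layers and replace the measurements by coins inside a trace. A penalty
term attached to each layer handles entanglement at constant cost.

Section~\ref{sec:prelim} defines the codes and proves the scalar change-of-measure
bound. The theorems are stated in Section~\ref{sec:main} and proved in
Sections~\ref{sec:average} and~\ref{sec:worst}. Section~\ref{sec:binary} records the
consequences for binary strings.

\section{Problem Formulation and Preliminaries}\label{sec:prelim}
Fix an alphabet $\mathcal X$ of size $q\ge2$, put $\mu=1/q$, and let $X=X^n$ be
uniform on $\mathcal X^n$. We write $\ln$ and $\log$ for the natural and binary
logarithms, $(t)_+=\max\{t,0\}$, and $\preceq$ for the semidefinite order. For
$\mu<p<1$, define
\begin{equation}
R=n\left(p\ln\frac p\mu+(1-p)\ln\frac{1-p}{1-\mu}\right),
\qquad
s=\ln\frac{p(1-\mu)}{(1-p)\mu}>0.
\label{eq:rs}
\end{equation}
Thus $R/n$ is the rate-distortion function, in nats, at Hamming distortion $1-p$,
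and $-s$ is its slope. For $q=2$, we have $R=(1-h(p))n\ln2$.

A \emph{code} is specified as follows. The sender and the receiver may share a
random variable $Z$ independent of $X$, and all the objects below may depend on it.
They may also share a state $\omega$ of two finite-dimensional systems $\mathsf A$
and $\mathsf B$. Given $x\in\mathcal X^n$, the sender applies a quantum instrument
to $\mathsf A$. The instrument returns a string $y$ from a prefix-free set
$\mathcal Y\subseteq\{0,1\}^*$ and a system $\mathsf Q$ of finite dimension $d_y$,
and both are transmitted. Let $\sigma_{x,y}\succeq0$ be the unnormalized state of
$\mathsf{QB}$ on the outcome $y$. Since the sender does not act on $\mathsf B$,
\begin{equation}
\sum_y\tr_{\mathsf Q}\sigma_{x,y}=\omega_{\mathsf B}
\qquad\text{for every }x.
\label{eq:nosignal}
\end{equation}
When asked for coordinate $i$, the receiver measures $\mathsf{QB}$ with operators
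$M_{i,y}^a\succeq0$, $a\in\mathcal X$, satisfying $\sum_aM_{i,y}^a=I$. The answer is
correct with probability
\[
p(x,i)=\E_Z\sum_y\tr\bigl[\sigma_{x,y}M_{i,y}^{x_i}\bigr].
\]
The \emph{average success} is $n^{-1}\sum_i\E\,p(X,i)$, and the \emph{worst-case
success} is $\min_{x,i}p(x,i)$. The receiver is \emph{serial} if its $i$th
measurement may also depend on $x_1,\ldots,x_{i-1}$. Serial receivers correspond to
the Augmented Index problem.

A code is \emph{unassisted} if $\mathsf B$ is trivial. With $\ell(y)$ the length of
$y$, the cost of a message, in nats, is
\[
\kappa(y)=
\begin{cases}
\ell(y)\ln2+\ln d_y,&\text{for an unassisted code},\\
\ell(y)\ln2+2\ln d_y,&\text{otherwise}.
\end{cases}
\]
The factor two accounts for superdense coding. The \emph{expected cost} $L$ is the
mean of $\kappa$ when the input is uniform.

Let $L^\star(n,p)$ be the infimum of $L$ over all codes with average success at
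least $p$. Under the same requirement, let $\mC(n,p)$ and $\mQ(n,p)$ be the least
fixed numbers of bits and of qubits, respectively, sent by an unassisted code. Let
$\mE(n,p)$ and $\mQE(n,p)$ be the corresponding numbers when entanglement is allowed.
Finally, let $\bmC(n,p)$ and $\bmQ(n,p)$ be the least numbers of bits and of qubits
that achieve \emph{worst-case} success $p$ with neither entanglement nor shared
randomness. Private randomness is always allowed. The last two quantities are those
of the original definition in~\cite{antv}.

The cost enters the converse only through the following standard bound.

\begin{lemma}[Operator domination]\label{lem:domination}
Fix a value of $Z$, and restrict $\mathsf B$ to the support of $\omega_{\mathsf B}$.
There are positive definite operators $\tau_y$ such that
\begin{equation}
\sigma_{x,y}\preceq\tau_y\quad\text{for all }x,y,
\qquad
\sum_ye^{-\kappa(y)}\tr\tau_y\le1.
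\label{eq:domination}
\end{equation}
\end{lemma}
\begin{proof}
For an unassisted code, take $\tau_y=I_{\mathsf Q}$, whose trace is $d_y$. Otherwise,
conjugate $\sigma_{x,y}$ by the $d_y^2$ Weyl unitaries of $\mathsf Q$. The conjugates
are positive semidefinite, one of them is $\sigma_{x,y}$, and their average is
$d_y^{-1}I_{\mathsf Q}\otimes\tr_{\mathsf Q}\sigma_{x,y}$. By \eqref{eq:nosignal},
\[
\sigma_{x,y}\preceq d_yI_{\mathsf Q}\otimes\tr_{\mathsf Q}\sigma_{x,y}
\preceq d_yI_{\mathsf Q}\otimes\omega_{\mathsf B}=:\tau_y,
\]
and $\tr\tau_y=d_y^2$. In both cases $e^{-\kappa(y)}\tr\tau_y=2^{-\ell(y)}$, so the
second assertion is Kraft's inequality.
\end{proof}

Let $b_t(k)=\binom nkt^k(1-t)^{n-k}$. Direct substitution in \eqref{eq:rs} gives
\begin{equation}
b_\mu(k)=e^{-G(k)}b_p(k),
\qquad
G(k)=R+s(k-np).
\label{eq:density}
\end{equation}
Throughout, $S$ denotes a $\Bin(n,\mu)$ random variable. The next lemma is the
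tilting and anti-concentration step of~\cite{fan}, with a truncated cube in place of
the truncated linear function used there.

\begin{lemma}[Change of measure]\label{lem:change}
For every $t\in\R$,
\begin{equation}
\E\bigl(G(S)-t\bigr)_+^3\le\gamma e^{-t},
\qquad
\gamma=\frac{4(1+s)}{s\sqrt{np(1-p)}}.
\label{eq:change}
\end{equation}
\end{lemma}
\begin{proof}
Put $g(u)=(u)_+^3e^{-u}$. By \eqref{eq:density},
\[
\E\bigl(G(S)-t\bigr)_+^3
=e^{-t}\sum_kb_p(k)\,g(G(k)-t)
\le e^{-t}\max_kb_p(k)\sum_kg(G(k)-t).
\]
The points $G(k)-t$ form an arithmetic progression with step $s$. Each superlevel set
of $g$ is an interval, and an interval of length $r$ contains at most $r/s+1$ of
these points. Integrating over the level gives
\[
\sum_kg(G(k)-t)\le\frac1s\int g+\max g=\frac6s+\frac{27}{e^3}.
\]
For $|\theta|\le\pi$, we have
$|1-p+pe^{\mathrm i\theta}|^2=1-4p(1-p)\sin^2(\theta/2)\le e^{-4p(1-p)\theta^2/\pi^2}$.
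Fourier inversion therefore yields
\[
\max_kb_p(k)\le\frac1{2\pi}\int_\R e^{-2np(1-p)\theta^2/\pi^2}\,d\theta
=\sqrt{\frac{\pi}{8np(1-p)}}.
\]
Since $6\sqrt{\pi/8}<4$ and $27e^{-3}<6$, the claim follows.
\end{proof}

For the uniform statements, fix $\eta\in(0,1-\mu)$ and suppose $\mu<p\le1-\eta$. The
letters $c$, $C$, and $n_0$ denote positive constants that depend only on $q$ and
$\eta$ and may change between occurrences. We write $a\asymp b$ for $cb\le a\le Cb$.
We have
\[
s=\int_\mu^p\frac{dt}{t(1-t)},
\qquad
R=n\int_\mu^p\frac{p-t}{t(1-t)}\,dt,
\]
and $\mu\eta\le t(1-t)\le1/4$ on the range of integration. Hence
\begin{equation}
s\asymp p-\mu,\qquad s\le C,\qquad R\asymp ns^2,\qquad p(1-p)\asymp1.
\label{eq:orders}
\end{equation}

\section{Characterization of the Redundancy}\label{sec:main}
Write
\[
\phi(R)=R+\tfrac12\ln(1+R).
\]

\subsection{Average Success}
\begin{theorem}\label{thm:converse}
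Let $n\ge1$ and $\mu<p<1$. Every code with average success at least $p$, even with a
serial receiver, has expected cost
\begin{equation}
L\ge R+\ln\frac{s\sqrt{np(1-p)}}{1+s}-\frac85.
\label{eq:converse}
\end{equation}
\end{theorem}

The first term in \eqref{eq:converse} is the bound of Nayak and of information
causality. For fixed $p$, the second term is $\frac12\ln n+O(1)$. The bound does not
depend on the dimension of the shared state.

\begin{theorem}\label{thm:average}
There is a constant $C=C(q,\eta)$ such that, for all $n\ge1$ and $\mu<p\le1-\eta$,
each of
\[
\mC(n,p)\ln2,\qquad \mQ(n,p)\ln2,\qquad \mE(n,p)\ln2,\qquad
2\mQE(n,p)\ln2,\qquad L^\star(n,p)
\]
lies between $\phi(R)-C$ and $\phi(R)+C$. In particular, for fixed $p$, each of them
equals
\[
R+\tfrac12\ln n+O(1).
\]
The same conclusions hold if shared randomness is forbidden, or if it is allowed and
worst-case success $p$ is required. They also hold for serial receivers.
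\end{theorem}

Thus any code with $m$ qubits, or with $m$ bits and entanglement, whose average
success is at most $1-\eta$ is matched by a classical code with $m+O(1)$ bits. The
constant is uniform, so $p$ may tend to $\mu$ as $n$ grows. It cannot be zero, since
one qubit outperforms one bit~\cite{antv,almo}. The classical value
$R+\frac12\ln n$ at fixed $p$ is the one known from lossy source
coding~\cite{zyw,sw,fan}. The new content is that no quantum strategy improves on it
by more than a constant.

\subsection{Worst-Case Success without Shared Randomness}
\begin{theorem}\label{thm:worst}
There is a constant $C=C(q,\eta)$ such that, for all $n\ge1$ and $\mu<p\le1-\eta$,
\begin{equation}
\phi(R)-C\le\bmQ(n,p)\ln2\le\bmC(n,p)\ln2\le\phi(R)+\ln n+C.
\label{eq:worst}
\end{equation}
In particular, for fixed $p$, both $\bmQ(n,p)$ and $\bmC(n,p)$ exceed $R/\ln2$ by at
least $\frac12\log n-O(1)$ and at most $\frac32\log n+O(1)$.
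\end{theorem}

The corresponding bounds in~\cite{nayak,antv} are $0$ and $7\log n$. In this model we
do not determine the exact coefficient at fixed $p$, and it remains open between
$1/2$ and $3/2$. A bound on $\bmC-\bmQ$ that is uniform in $p$ must have order
$\log n$. Indeed, for $q=2$, $n=4^k-1$, and $p$ sufficiently close to $1/2$, it is
known that $\bmQ\le k$ and $\bmC\ge2k$~\cite{iwama}.

\section{Proof of the Average-Success Characterization}\label{sec:average}

\subsection{Trace Comparison}
Let $\mathcal F$ be the class of $f\in C^2(\R)$ for which $f''$ is nonnegative and
convex. It contains every function $u\mapsto(u-t)_+^3$, and it is closed under
translations and convex combinations.

The tools in this subsection follow earlier work. Truncated powers were used to
sharpen scalar Chernoff bounds by Eaton, Pinelis, and
Bentkus~\cite{eaton,pinelis,bentkus}. Ahlswede and Winter removed matrix summands one
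at a time from a trace exponential~\cite{aw}. Hein\"avaara showed that convexity of
$f''$ governs the comparison of classical and free convolutions~\cite{heinavaara},
and Kumar and Meka proved inequalities of the type below for powers of general
Hermitian matrices~\cite{km}. We give a direct proof of the case we need.

\begin{lemma}\label{lem:twopoint}
Let $f\in\mathcal F$ and $s>0$. If $H$ is Hermitian and $0\preceq M\preceq I$, then
\begin{equation}
\tr f(H+sM)\le\tr\bigl[(I-M)f(H)\bigr]+\tr\bigl[Mf(H+sI)\bigr].
\label{eq:twopoint}
\end{equation}
\end{lemma}
\begin{proof}
Put $T=H+uM+v(I-M)$ and $\Psi(u,v)=\tr f(T)$, so that
$\partial_u\Psi=\tr[Mf'(T)]$. At a given point $(u,v)$, work in an orthonormal
eigenbasis of $T$, with eigenvalues $t_j$. By the Daleckii--Krein
formula~\cite[Theorem~V.3.3]{bhatia}, the derivative of $f'(T)$ in a Hermitian
direction $N$ has entries $\Gamma_{jk}N_{jk}$, where
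\[
\Gamma_{jk}=\int_0^1f''\bigl((1-\theta)t_j+\theta t_k\bigr)\,d\theta
\le\frac{f''(t_j)+f''(t_k)}2.
\]
The inequality is the convexity of $f''$. Taking $N=I-M$ and using
$\sum_k|M_{jk}|^2=(M^2)_{jj}$, we obtain
\begin{align*}
\partial_v\partial_u\Psi
&=\sum_jf''(t_j)M_{jj}-\sum_{j,k}\Gamma_{jk}|M_{jk}|^2\\
&\ge\sum_jf''(t_j)(M-M^2)_{jj}\ge0,
\end{align*}
because $f''\ge0$ and $M-M^2\succeq0$. Hence, for $u\ge0$,
\[
\partial_u\Psi(u,0)\le\partial_u\Psi(u,u)=\tr\bigl[Mf'(H+uI)\bigr].
\]
Integration over $0\le u\le s$ gives \eqref{eq:twopoint}.
\end{proof}

\begin{lemma}[Binomial comparison]\label{lem:binomial}
For each $i$, let $\{M_i^a\}_{a\in\mathcal X}$ be a measurement that may depend on
$X_1,\ldots,X_{i-1}$. For every fixed Hermitian $H$ and every $f\in\mathcal F$,
\begin{equation}
\E\tr f\Bigl(H+s\sum_{i=1}^nM_i^{X_i}\Bigr)\le\E\tr f(H+sS\,I).
\label{eq:binomial}
\end{equation}
\end{lemma}
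\begin{proof}
Define $f_0=f$ and $f_{k+1}(u)=(1-\mu)f_k(u)+\mu f_k(u+s)$. Each $f_k$ belongs to
$\mathcal F$, and $f_n(u)=\E f(u+sS)$. Put $H_i=H+s\sum_{j\le i}M_j^{X_j}$. Given
$X^{i-1}$, the matrix $H_{i-1}$ is fixed and $M_i^{X_i}$ has mean $\mu I$.
Lemma~\ref{lem:twopoint} therefore gives
\begin{align*}
\E\bigl[\tr f_{n-i}(H_i)\bigm|X^{i-1}\bigr]
&\le(1-\mu)\tr f_{n-i}(H_{i-1})+\mu\tr f_{n-i}(H_{i-1}+sI)\\
&=\tr f_{n-i+1}(H_{i-1}).
\end{align*}
Applying this for $i=n,\ldots,1$ shows that $\E\tr f(H_n)\le\tr f_n(H)$.
\end{proof}

\subsection{Converse from Spectral Layers}
\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We may assume $L<\infty$. Fix a value of $Z$ for which the conditional expected cost
$L'$ is finite, and let $p'$ be the conditional average success. Take the operators
$\tau_y$ from Lemma~\ref{lem:domination}.

For each $(x,y)$, choose an orthonormal eigenbasis $(e_{x,y,j})_j$ of $\sigma_{x,y}$,
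with eigenvalues $\lambda_{x,y,j}$. By \eqref{eq:nosignal}, these eigenvalues sum to
one over $(y,j)$. Given $X=x$, draw $(Y,J)=(y,j)$ with probability
$\lambda_{x,y,j}$. Let $U\sim\Unif(0,1)$ be independent of $(X,Y,J)$, and put
\[
\Lambda=U\lambda_{X,Y,J},\qquad \xi=e_{X,Y,J}.
\]
With respect to counting measure in $(x,y,j)$ and Lebesgue measure in $\lambda>0$,
the tuple $(X,Y,J,\Lambda)$ has the flat density
\begin{equation}
q^{-n}\ind_{\{\lambda\le\lambda_{x,y,j}\}}.
\label{eq:flat}
\end{equation}
The variable $\Lambda$ selects a spectral layer of $\sigma_{X,Y}$. These layers take
the place of the superlevel sets in~\cite{fan}.

Define the penalized score operator and its value on the sampled eigenvector by
\begin{equation}
K_{x,y}(\lambda)=\bigl(R-snp-\kappa(y)\bigr)I-\lambda\tau_y^{-1}
+s\sum_{i=1}^nM_{i,y}^{x_i},
\qquad
F=\langle\xi,K_{X,Y}(\Lambda)\xi\rangle.
\label{eq:score}
\end{equation}
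We bound $\E F$ from below using the performance of the code, and from above using
the flatness of \eqref{eq:flat}.

For the lower bound, the construction gives $\E\kappa(Y)=L'$ and
\[
\E\sum_i\langle\xi,M_{i,Y}^{X_i}\xi\rangle
=q^{-n}\sum_{x,y,i}\tr\bigl[\sigma_{x,y}M_{i,y}^{x_i}\bigr]=np'.
\]
The relation $\sigma_{x,y}\preceq\tau_y$ implies
$\sigma_{x,y}^{1/2}\tau_y^{-1}\sigma_{x,y}^{1/2}\preceq I$, and hence
$\tr[\sigma_{x,y}^2\tau_y^{-1}]\le\tr\sigma_{x,y}$. Therefore
\begin{align*}
\E\bigl[\Lambda\langle\xi,\tau_Y^{-1}\xi\rangle\bigr]
&=q^{-n}\sum_{x,y,j}\frac{\lambda_{x,y,j}^2}2
\langle e_{x,y,j},\tau_y^{-1}e_{x,y,j}\rangle\\
&=\frac{q^{-n}}2\sum_{x,y}\tr\bigl[\sigma_{x,y}^2\tau_y^{-1}\bigr]\le\frac12.
\end{align*}
Thus $F$ is integrable, and
\begin{equation}
\E F\ge R+sn(p'-p)-L'-\tfrac12.
\label{eq:mean}
\end{equation}

For the upper bound, center the test function at the mean of the score. Put
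$t=\E F-3$ and $f(u)=(u-t)_+^3$. Jensen's inequality gives $27=f(\E F)\le\E f(F)$.
Since $f\ge0$, we may drop the indicator in \eqref{eq:flat}. Since $f$ is convex, the
spectral theorem gives $f(\langle v,Kv\rangle)\le\langle v,f(K)v\rangle$ for every
unit vector $v$ and Hermitian $K$. Consequently,
\begin{align}
27&\le\sum_y\int_0^\infty q^{-n}\sum_{x,j}
f\bigl(\langle e_{x,y,j},K_{x,y}(\lambda)e_{x,y,j}\rangle\bigr)\,d\lambda\notag\\
&\le\sum_y\int_0^\infty\E\tr f\bigl(K_{X,y}(\lambda)\bigr)\,d\lambda.
\label{eq:enlarge}
\end{align}
The sender's states no longer appear. In each term on the right, $y$ and $\lambda$
are fixed and $X$ is uniform.

Apply Lemma~\ref{lem:binomial} with $H=(R-snp-\kappa(y))I-\lambda\tau_y^{-1}$. If
$\tau_{y,k}$ are the eigenvalues of $\tau_y$, that lemma and Lemma~\ref{lem:change}
give
\begin{align*}
\E\tr f\bigl(K_{X,y}(\lambda)\bigr)
&\le\sum_k\E\left(G(S)-t-\kappa(y)-\frac\lambda{\tau_{y,k}}\right)_+^3\\
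&\le\gamma e^{-t-\kappa(y)}\sum_ke^{-\lambda/\tau_{y,k}}.
\end{align*}
The last sum integrates over $\lambda>0$ to $\tr\tau_y$. By \eqref{eq:enlarge} and
\eqref{eq:domination},
\[
27\le\gamma e^{-t}\sum_ye^{-\kappa(y)}\tr\tau_y\le\gamma e^{3-\E F}.
\]
Hence $\E F\le3+\ln(\gamma/27)$. Combining this with \eqref{eq:mean} yields
\[
L'\ge R+sn(p'-p)+\ln\frac{s\sqrt{np(1-p)}}{1+s}+\ln\frac{27}4-\frac72.
\]
Now average over $Z$. The mean of $L'$ is $L$, the mean of $p'$ is at least $p$, and
$\ln(27/4)-7/2>-8/5$. This proves \eqref{eq:converse}.
\end{proof}

\subsection{Achievability and Proof of Theorem~\ref{thm:average}}
The construction is the usual random codebook. To analyze it uniformly in $p$, we
need a lower bound on binomial probabilities.

\begin{lemma}\label{lem:window}
Suppose $\mu<p\le1-\eta$, $n\ge n_0$, and $R\ge1$. For $-1\le u\le\sqrt R$, let
$\mathcal K_u$ be the set of integers in
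\[
\left[np-\frac us,\ np-\frac us+1+\frac1s\right].
\]
Then $\mathcal K_u\subseteq[\mu n/2,(1-\eta/2)n]$ and
\begin{equation}
\Pr\{S\in\mathcal K_u\}\ge\frac{c\,e^{u-R}}{\sqrt R}.
\label{eq:window}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:orders} and $R\ge1$, every $k\in\mathcal K_u$ satisfies
$|k-np|\le(\sqrt R+2)/s+1\le C\sqrt n$. This gives the inclusion for large $n_0$.
For $0<k<n$, the standard estimate
$\binom nk\ge2^{nh(k/n)}/\sqrt{8k(n-k)/n}$~\cite[Ch.~10, Lemma~7]{mws}, together with
the bound of relative entropy by the $\chi^2$ divergence, gives
\[
b_p(k)\ge\frac1{\sqrt{2n}}\exp\left(-\frac{(k-np)^2}{np(1-p)}\right).
\]
So $b_p(k)\ge c/\sqrt n$ on $\mathcal K_u$. On the same set,
$G(k)\le R-u+1+s\le R-u+C$. The set contains at least $1/s$ integers. By
\eqref{eq:density}, its probability is at least $c\,e^{u-R}/(s\sqrt n)$, and
$s\sqrt n\asymp\sqrt R$.
\end{proof}

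In proving upper bounds on the length, it suffices to treat $n\ge n_0$ and $R\ge1$.
If $n<n_0$, the whole string can be sent at bounded cost. If $n\ge n_0$ and $R<1$,
we increase $p$ until $R=1$. This is possible within $(\mu,1-\eta]$ when $n_0$ is
large, and it changes $\phi(R)$ by a bounded amount.

\begin{proof}[Proof of Theorem~\ref{thm:average}]
We begin with achievability. Let the shared randomness consist of $N=2^m$ independent
uniform words in $\mathcal X^n$. The sender transmits the index of the first word
having the largest number of agreements with $x$. The receiver answers with the
$i$th letter of that word.

For any fixed $x$, the numbers of agreements $S_1,\ldots,S_N$ are independent copies
of $S$. Put $V=\max_jS_j$. The distribution of the agreement pattern of the selected
word is invariant under permutations of the coordinates. Hence $p(x,i)=\E V/n$ for
every $x$ and $i$. It remains to show that $\Delta=s(np-V)$ has nonpositive mean.

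Set $a=cNe^{-R}/\sqrt R$, with $c$ from \eqref{eq:window}. If $\Delta>u$, then no
$S_j$ lies in $\mathcal K_u$. Thus
\begin{equation}
\Pr\{\Delta>u\}\le\exp(-ae^u),\qquad-1\le u\le\sqrt R.
\label{eq:tail}
\end{equation}
Since $V\ge S_1$, \eqref{eq:orders} and $R\ge1$ give
\[
\E(\Delta)_+^2\le s^2\,\E(np-S_1)^2\le s^2\bigl(n^2(p-\mu)^2+n\bigr)\le CR^2.
\]
Using \eqref{eq:tail}, the Cauchy--Schwarz inequality, and $e^{-z}\le1/z$ for $z>0$,
we obtain
\begin{align*}
\E\Delta+1
&\le\int_{-1}^{\sqrt R}\Pr\{\Delta>u\}\,du
+\E\bigl[\Delta\ind_{\{\Delta>\sqrt R\}}\bigr]\\
&\le\frac ea+CR\exp\bigl(-ae^{\sqrt R}/2\bigr)\\
&\le\frac ea+\frac{2CRe^{-\sqrt R}}a\le\frac{C'}a,
\end{align*}
where $C'$ depends only on $q$ and $\eta$. Choose the least $m\ge0$ for which
$a\ge C'$. Then $\E V\ge np$ and $m\ln2\le\phi(R)+C$.

This classical code has worst-case success at least $p$. Fixing its best codebook
gives a code with average success at least $p$ and no shared randomness. Either code
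can be run with $m$ qubits, or with $\lceil m/2\rceil$ qubits and entanglement by
superdense coding. All the upper bounds follow.

For the converse, every code in the statement has average success at least $p$, so
Theorem~\ref{thm:converse} applies. If $R\ge1$, then \eqref{eq:orders} gives
\[
\frac{s\sqrt{np(1-p)}}{1+s}\ge c\sqrt{1+R},
\]
and hence $L\ge\phi(R)-C$. If $R<1$, the same bound follows from $L\ge0$. The costs
of the four fixed-length models are $m\ln2$, $m\ln2$, $m\ln2$, and $2m\ln2$, which
proves all the lower bounds.
\end{proof}

\section{Proof of the Worst-Case Bounds}\label{sec:worst}
The first inequality in \eqref{eq:worst} follows from Theorem~\ref{thm:average}, and
the second holds because a classical code is a special quantum code. We prove the
third. As before, assume $n\ge n_0$ and $R\ge1$.

The construction in~\cite{antv} averages over a list of shifted and permuted covering
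codes. We use one codebook and let the sender choose a distribution on it for each
input. Its existence is a question about convex hulls, which we answer with an
$\varepsilon$-net, as in the approximation of convex bodies by
polytopes~\cite{naszodi}.

\subsection{Half-Space Bound}
For $x,\hat x\in\mathcal X^n$, let $A(x,\hat x)=(\ind_{\{x_i=\hat x_i\}})_{i=1}^n$.
Call $\hat x$ \emph{admissible} for $x$ if the weight of $A(x,\hat x)$ belongs to
$\mathcal K_0$. By Lemma~\ref{lem:window}, a uniform word is admissible with
probability
\begin{equation}
\rho\ge c\,e^{-R}/\sqrt R.
\label{eq:admissible}
\end{equation}
Let $\nu$ be the distribution of its agreement vector, conditioned on admissibility.
Neither $\rho$ nor $\nu$ depends on $x$.

\begin{lemma}\label{lem:halfspace}
Put $\varepsilon=(\mu\eta)^2/64$. For every probability vector $w$ on
$\{1,\ldots,n\}$,
\[
\nu\{A:\langle w,A\rangle\ge p\}\ge\varepsilon.
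\]
\end{lemma}
\begin{proof}
Condition on the weight $k\in\mathcal K_0$ of $A$. Then $A$ is uniform among vectors
of that weight, and $\mu\le p\le k/n\le1-\eta/2$. Put $v_i=w_i-1/n$ and
$T=\langle v,A\rangle=\langle w,A\rangle-k/n$. It suffices to show that
$\Pr\{T\ge0\}\ge\varepsilon$. This is clear if $v=0$, so assume $v\ne0$.

The variable $T$ is the sum of $k$ draws without replacement from $v_1,\ldots,v_n$.
Thus $\E T=0$ and
\[
\E T^2=\frac{k(n-k)}{n(n-1)}\|v\|_2^2\ge\frac{\mu\eta}2\|v\|_2^2.
\]
The expectation of a continuous convex function of such a sum does not decrease when
the draws are made with replacement~\cite[Theorem~4]{hoeffding}. Hence
\[
\E T^4\le\frac kn\sum_iv_i^4+\frac{3k(k-1)}{n^2}\|v\|_2^4\le4\|v\|_2^4.
\]
H\"older's inequality gives $(\E|T|)^2\ge(\E T^2)^3/\E T^4$. Also,
$\E|T|=2\E(T)_+\le2(\E T^2\Pr\{T>0\})^{1/2}$. Therefore
\[
\Pr\{T>0\}\ge\frac{(\E T^2)^2}{4\,\E T^4}\ge\frac{(\mu\eta)^2}{64}.
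\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:worst}}
\begin{proof}
We use the $\varepsilon$-net theorem~\cite{hw,behw} in the following form. There is
a universal constant $C_0$ with this property. For a distribution on a finite set, a
class of subsets of VC dimension at most $d$, and $\varepsilon,\delta\in(0,1/2]$, an
independent sample of size at least
\[
\frac{C_0}\varepsilon\left(d\ln\frac1\varepsilon+\ln\frac1\delta\right)
\]
meets every set of the class that has probability at least $\varepsilon$, except
with probability at most $\delta$.

Half-spaces in $\R^n$ have VC dimension $n+1$. Take $\varepsilon$ from
Lemma~\ref{lem:halfspace} and $\delta=q^{-n}/4$. There is an integer $k_0$, with
$4\ln(1/\delta)\le k_0\le Cn$, such that $k_0$ independent samples from $\nu$ meet all
the half-spaces in Lemma~\ref{lem:halfspace}, except with probability at most
$\delta$.

Draw $N=2^m$ independent uniform codewords, where $m$ is the least integer with
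$N\rho\ge2k_0$. Fix $x$. The number of codewords admissible for $x$ is
$\Bin(N,\rho)$. By Chernoff's bound, it is less than $k_0$ with probability at most
$e^{-N\rho/8}\le e^{-k_0/4}\le\delta$. Given which codewords are admissible, their
agreement vectors are independent with distribution $\nu$. Thus, except with
probability at most $2\delta$,
\begin{equation}
\min_w\max_{\hat x}\,\langle w,A(x,\hat x)\rangle\ge p,
\label{eq:game}
\end{equation}
where $w$ ranges over probability vectors and $\hat x$ over the codebook. Since
$2\delta q^n=1/2$, some codebook satisfies \eqref{eq:game} for every $x$. Fix it.

By the minimax theorem, each $x$ has a distribution on this codebook under which
$\Pr\{\hat X_i=x_i\}\ge p$ for every $i$. The sender draws $\hat X$ from that
distribution using private randomness and transmits its index. The receiver answers
$\hat X_i$. This code has worst-case success at least $p$, and
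\eqref{eq:admissible} gives
\[
m\ln2\le\ln\frac{4k_0}\rho\le R+\tfrac12\ln R+\ln n+C.
\]
This proves the last inequality in \eqref{eq:worst}.
\end{proof}

\section{Binary-Alphabet Specialization}\label{sec:binary}
Let $q=2$. We state the results in bits, first at fixed success probability and then
at fixed message length.

\begin{corollary}\label{cor:index}
Fix $\epsilon\in(0,1/2)$. With public coins and error $\epsilon$, the one-way
communication complexity of Index and of Augmented Index on $n$ bits is
\[
(1-h(\epsilon))n+\tfrac12\log n+O(1)
\]
for classical messages, for quantum messages, and for classical messages with
entanglement. For quantum messages with entanglement, it is half of this quantity.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:average} with $p=1-\epsilon$, worst-case success, and shared
randomness. Use ordinary receivers for Index and serial receivers for Augmented Index.
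\end{proof}

\begin{corollary}\label{cor:bias}
Fix $\delta\in(0,1)$, and let $1\le m\le(1-\delta)n$. Let $p^\star$ be the supremum of
the average success attainable with $m$ bits, with $m$ qubits, or with $m$ bits and
entanglement. In each of the three models,
\begin{equation}
\bigl(1-h(p^\star)\bigr)n=m-\tfrac12\log m+O(1),
\label{eq:inverse}
\end{equation}
where the implied constant depends only on $\delta$. If also $m\le\sqrt n$, then
\begin{equation}
p^\star=\frac12+\frac12\sqrt{\frac{2m\ln2-\ln m+O(1)}n}.
\label{eq:bias}
\end{equation}
\end{corollary}
\begin{proof}
All terms in \eqref{eq:inverse} are bounded when $n$ is bounded, so let $n$ be large.
Choose $\eta\in(0,1/2)$ with $h(\eta)=\delta$. At $p=1-\eta$, we have
$R=(1-\delta)n\ln2\ge m\ln2$. By Theorem~\ref{thm:average}, this success probability
is unattainable once $\frac12\ln(1+R)>C$. Hence $1/2\le p^\star<1-\eta$ or
$p^\star=1-\eta$.

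Put $R^\star=(1-h(p^\star))n\ln2$. Every $p<p^\star$ is attainable, so the lower bound
in Theorem~\ref{thm:average} and continuity give $\phi(R^\star)\le m\ln2+C$. No
$p>p^\star$ is attainable, and neither is $p=1-\eta$. The upper bound in the same
theorem and continuity therefore give $\phi(R^\star)\ge m\ln2-C$. Since
$R^\star\le\phi(R^\star)\le\frac32R^\star$, these bounds imply $1+R^\star\asymp m$.
Substituting this in the logarithmic term of $\phi$ proves \eqref{eq:inverse}.

For $\beta=2p^\star-1$, the series
$(1-h(p^\star))\ln2=\sum_{k\ge1}\beta^{2k}/(2k(2k-1))$ gives
\[
\frac{n\beta^2}2\le R^\star\le\frac{n\beta^2}2+n\beta^4.
\]
The first inequality shows that $\beta^2=O(m/n)$. Thus $n\beta^4=O(1)$ when
$m\le\sqrt n$, and \eqref{eq:bias} follows from \eqref{eq:inverse}.
\end{proof}

Information causality~\cite{ic} bounds the left side of \eqref{eq:inverse} by $m$.
Corollary~\ref{cor:bias} shows that the best entanglement-assisted strategies fall
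short of this bound by $\frac12\log m+O(1)$, as the best classical strategies do.

\begin{thebibliography}{99}
\bibitem{antv}
A.~Ambainis, A.~Nayak, A.~Ta-Shma, and U.~Vazirani, ``Dense quantum coding and a
lower bound for 1-way quantum automata,'' in \emph{Proc. 31st ACM Symp. Theory of
Computing}, 1999, pp.~376--383.

\bibitem{nayak}
A.~Nayak, ``Optimal lower bounds for quantum automata and random access codes,'' in
\emph{Proc. 40th IEEE Symp. Foundations of Computer Science}, 1999, pp.~369--376.

\bibitem{ic}
M.~Paw{\l}owski, T.~Paterek, D.~Kaszlikowski, V.~Scarani, A.~Winter, and
M.~\.Zukowski, ``Information causality as a physical principle,'' \emph{Nature},
vol.~461, pp.~1101--1104, 2009.

\bibitem{almo}
A.~Ambainis, D.~Leung, L.~Man\v{c}inska, and M.~Ozols, ``Quantum random access codes
with shared randomness,'' arXiv:0810.2937, 2008.

\bibitem{pz}
M.~Paw{\l}owski and M.~\.Zukowski, ``Entanglement-assisted random access codes,''
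\emph{Phys. Rev. A}, vol.~81, 042326, 2010.

\bibitem{ms}
L.~Man\v{c}inska and S.~A.~L. Storgaard, ``The geometry of Bloch space in the context
of quantum random access codes,'' \emph{Quantum Inf. Process.}, vol.~21, 143, 2022.

\bibitem{fmt}
M.~Farkas, N.~Miklin, and A.~Tavakoli, ``Simple and general bounds on quantum random
access codes,'' \emph{Quantum}, vol.~9, 1643, 2025.

\bibitem{tanjafar}
S.~Tan and S.~A. Jafar, ``Optimal average success probabilities of binary $(n,n-1)$
and $(n,n-2)$ quantum random access codes,'' arXiv:2607.10414, 2026.

\bibitem{geometry}
``Measurement geometry for quantum random access codes: Beyond Nayak bound and toward
optimality,'' preprint, 2026, as cited in~\cite{tanjafar}.

\bibitem{kondo}
R.~Kondo, Y.~Sato, H.~Yano, Y.~Maeda, K.~Ito, and N.~Yamamoto, ``Random access codes:
Explicit constructions, optimality, and classical--quantum gaps,'' arXiv:2604.21274,
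2026.

\bibitem{zyw}
Z.~Zhang, E.-h. Yang, and V.~K. Wei, ``The redundancy of source coding with a fidelity
criterion---Part one: Known statistics,'' \emph{IEEE Trans. Inf. Theory}, vol.~43,
no.~1, pp.~71--91, 1997.

\bibitem{sw}
S.~M. Sriramu and A.~B. Wagner, ``Exact redundancy for symmetric rate-distortion,''
preprint, 2026.

\bibitem{fan}
Y.~Fan, ``Exact redundancy under average and almost-sure distortion constraints,''
arXiv:2611.19729, 2026.

\bibitem{gf}
D.~Goc and G.~Flamich, ``On channel simulation with causal rejection samplers,'' in
\emph{Proc. IEEE Int. Symp. Inf. Theory}, 2024.

\bibitem{fsw}
G.~Flamich, S.~M. Sriramu, and A.~B. Wagner, ``The redundancy of non-singular channel
simulation,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2025.

\bibitem{iwama}
K.~Iwama, H.~Nishimura, R.~Raymond, and S.~Yamashita, ``Unbounded-error one-way
classical and quantum communication complexity,'' in \emph{Proc. 34th Int. Colloq.
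Automata, Languages and Programming}, 2007, pp.~110--121.

\bibitem{eaton}
M.~L. Eaton, ``A probability inequality for linear combinations of bounded random
variables,'' \emph{Ann. Statist.}, vol.~2, pp.~609--614, 1974.

\bibitem{pinelis}
I.~Pinelis, ``Extremal probabilistic problems and Hotelling's $T^2$ test under a
symmetry condition,'' \emph{Ann. Statist.}, vol.~22, pp.~357--368, 1994.

\bibitem{bentkus}
V.~Bentkus, ``On Hoeffding's inequalities,'' \emph{Ann. Probab.}, vol.~32,
pp.~1650--1673, 2004.

\bibitem{aw}
R.~Ahlswede and A.~Winter, ``Strong converse for identification via quantum
channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~3, pp.~569--579, 2002.

\bibitem{heinavaara}
O.~Hein\"avaara, ``Convolution comparison measures,'' arXiv:2602.10373, 2026.

\bibitem{km}
R.~Kumar and R.~Meka, ``A non-commutative binomial theorem, extensions, and
applications,'' arXiv:2611.33774, 2026.

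\bibitem{bhatia}
R.~Bhatia, \emph{Matrix Analysis}. Springer, 1997.

\bibitem{mws}
F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The Theory of Error-Correcting Codes}.
North-Holland, 1977.

\bibitem{naszodi}
M.~Nasz\'odi, ``Approximating a convex body by a polytope using the epsilon-net
theorem,'' \emph{Discrete Comput. Geom.}, vol.~61, pp.~686--693, 2019.

\bibitem{hoeffding}
W.~Hoeffding, ``Probability inequalities for sums of bounded random variables,''
\emph{J. Amer. Statist. Assoc.}, vol.~58, pp.~13--30, 1963.

\bibitem{hw}
D.~Haussler and E.~Welzl, ``$\varepsilon$-nets and simplex range queries,''
\emph{Discrete Comput. Geom.}, vol.~2, pp.~127--151, 1987.

\bibitem{behw}
A.~Blumer, A.~Ehrenfeucht, D.~Haussler, and M.~K. Warmuth, ``Learnability and the
Vapnik--Chervonenkis dimension,'' \emph{J. ACM}, vol.~36, no.~4, pp.~929--965, 1989.
\end{thebibliography}

\end{document}
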